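\documentclass[10pt,conference]{IEEEtran}

\usepackage{enumitem,cite}
\usepackage{amsmath,amssymb}

\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Tight Converse Bound for Multi-Server Private Information Retrieval with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user who already holds $M$ of $K$ files wants to retrieve another one from $N$ servers without revealing which. A lower bound on the download cost is proved for arbitrary, possibly nonlinear, schemes. Whenever $M+1$ divides $K$, it shows that the scheme of Kadhe et al.\ is optimal, a question that has been open since the previously claimed converse was refuted. The bound also determines the optimal cost for all $K\le 2(M+1)$, and it is within a multiplicative gap of $1.023$ of the optimum in every other case. All three statements remain true under $\varepsilon$-differential privacy. In particular, the case $M=0$ gives the exact capacity of leaky private information retrieval. The result for $M+1$ dividing $K$ also extends to colluding servers under perfect privacy.
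\end{abstract}

\section{Introduction}

Kadhe, Garcia, Heidarzadeh, El Rouayheb, and Sprintson \cite{Kadhe} introduced the following version of \emph{private information retrieval} (PIR). Each of $N$ servers stores the same $K$ files. A user holds $M$ of the files as side information, and the servers do not know which ones. The user sends one query to each server and must recover one further file from the answers. No server may learn which file is requested, but the identity of the side information need not be hidden. The quantity of interest is the minimum download cost per retrieved bit, whose reciprocal is the capacity.

Without side information, the optimal cost is $1+N^{-1}+\cdots+N^{-(K-1)}$, as shown by Sun and Jafar \cite{SunJafar}. If the side information must be hidden as well, $K$ is replaced by $K-M$ \cite{Chen}. If only the request is hidden and $N=1$, the optimal cost is $\lceil K/(M+1)\rceil$ \cite{Kadhe}. For $N\ge2$ and $M+1$ dividing $K$, Kadhe et al.\ achieved
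\begin{equation}\label{eq:kadhe}
1+N^{-1}+\cdots+N^{-(K/(M+1)-1)}
\end{equation}
and left its optimality open. Li and Gastpar \cite{LiGastpar} claimed a matching converse for all $K$, with $\lceil K/(M+1)\rceil$ in the exponent. Wang, Heidarzadeh, and Sprintson \cite{WHS} then refuted that claim by a better scheme for non-divisible $K$. To our knowledge, no valid proof of the optimality of \eqref{eq:kadhe} has been given since.

A related gap exists in \emph{leaky} PIR, where the queries only have to be $\varepsilon$-differentially private \cite{Toledo}. For $M=0$, the converse of Samy et al.\ \cite{Samy} does not meet the best known scheme, due to Zhao et al.\ \cite{Zhao}. Leaky schemes with side information were studied in \cite{Huangfu}.

This paper proves one converse bound that covers side information, leakage, and collusion (Theorem~\ref{thm:converse}). It determines the optimal cost when $M+1$ divides $K$ and when $K\le2(M+1)$ (Theorem~\ref{thm:exact}). Thus \eqref{eq:kadhe} is optimal, and so is the scheme of \cite{Zhao}. For the remaining values of $K$ we do not obtain the exact cost, but we determine it to within a factor of $1.023$ (Theorem~\ref{thm:gap}).

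The method shares the idea of averaging over random sets of files with the coded caching converse of Wang, Lim, and Gastpar \cite{WLG}. They draw the requests at random instead of selecting bad ones, and they reduce a multi-user network to a single cache facing a random subset of the files, which enters only through its inclusion probabilities. Here, a server's answer is analogous to that cache. The main step is to vary the inclusion probability from $0$ to $1$, which turns privacy and decodability into a differential inequality. Differentiating in this way is familiar from Russo's formula \cite{Russo} and from the area theorem of coding theory \cite{Ashikhmin}.

\emph{Notation:} We write $[a]=\{1,\ldots,a\}$ and $W_\Bc=(W_k:k\in\Bc)$. Sets are calligraphic, and $\Bc\cup k$ and $\Bc\setminus k$ abbreviate $\Bc\cup\{k\}$ and $\Bc\setminus\{k\}$. For real $a$, $\binom{a}{i}=a(a-1)\cdots(a-i+1)/i!$. Entropies are in bits, and $H_{\sf b}$ is the binary entropy function.

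\section{Problem Statement}

Fix integers $K\ge2$, $0\le M\le K-1$, and $1\le T<N$, and a real number $\varepsilon\ge0$. The files $W_1,\ldots,W_K$ are independent and uniform on $\{0,1\}^F$, and each of the $N$ servers stores $W=W_{[K]}$. The request $\Theta$ is uniform on $[K]$. Given $\Theta$, the index set $\Sc$ of the side information is a uniform $M$-subset of $[K]\setminus\Theta$.

A retrieval scheme has three parts:
\begin{itemize}[leftmargin=*]
\item a randomized map from $(\Theta,\Sc)$ to queries $Q=(Q_1,\ldots,Q_N)$ in a finite set, with $(\Theta,\Sc,Q)$ independent of $W$;
\item for each server $n$ and each query $q_n$, an answer $A_n(q_n)$, which is an arbitrary function of $W$ with values in $\{0,1\}^{\ell_n(q_n)}$;
\item a decoder, which forms an estimate $\hat W$ from $(\Theta,\Sc,Q)$, $W_\Sc$, and the $N$ answers.
\end{itemize}
For every $T$-subset $\Tc\subseteq[N]$, all $k,l\in[K]$, and all $q_\Tc$, the queries must satisfy
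\begin{equation}\label{eq:privacy}
\Pb(Q_\Tc=q_\Tc\mid\Theta=l)\le e^{\varepsilon}\,\Pb(Q_\Tc=q_\Tc\mid\Theta=k).
\end{equation}
The problem of \cite{Kadhe} is the case $T=1$, $\varepsilon=0$.

The error probability and the download cost are
\[
{\sf P}_{\sf e}=\Pb(\hat W\ne W_\Theta),\qquad D=\frac1F\sum_{n=1}^N\E[\ell_n(Q_n)].
\]
A cost is \emph{achievable} if there are schemes with at most that cost and arbitrarily small ${\sf P}_{\sf e}$. The infimum of the achievable costs is denoted by $D^\star$. Throughout,
\[
\kappa=\frac{K}{M+1},\quad g=\lceil\kappa\rceil,\quad \rho=\frac NT-1,\quad z=\rho e^{-\varepsilon}.
\]

\section{Main Results}

We begin with the converse bound, which holds for all parameters.

\begin{theorem}\label{thm:converse}
Let $\Lambda=\max\{(1+z)^{\kappa-1},\,1+(\kappa-1)z\}$. Then
\[
D^\star\ge 1+\frac1\rho\left(1-\frac1\Lambda\right).
\]
\end{theorem}
\smallskip
Section~\ref{sec:converse} contains the proof. For the original problem, the first term in the maximum gives the following.

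\begin{corollary}\label{cor:perfect}
If $T=1$ and $\varepsilon=0$, then
\[
D^\star\ge\frac{1-N^{-K/(M+1)}}{1-N^{-1}}.
\]
\end{corollary}
\smallskip

Our benchmark is the next upper bound, for which we claim no novelty. The scheme follows \cite{WHS}, which treats $\varepsilon=0$, with the tilted probabilities that \cite{Zhao} uses for $M=0$; see also \cite{Huangfu}. A proof is included in the Appendix.

\begin{theorem}\label{thm:scheme}
Let $T=1$ and $\Sigma=\sum_{i=0}^{g-1}\binom{\kappa-1}{i}z^i$. Then
\[
D^\star\le D_{\sf ach}:=1+\frac1{N-1}\left(1-\frac1\Sigma\right).
\]
\end{theorem}
\smallskip

The converse is tight in the following cases.

\begin{theorem}\label{thm:exact}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $T=1$ and $M+1$ divides $K$, then for all $\varepsilon\ge0$,
\[
D^\star=1+\frac{1-\left(1+(N-1)e^{-\varepsilon}\right)^{1-\kappa}}{N-1}.
\]
\item If $T=1$ and $K\le2(M+1)$, then for all $\varepsilon\ge0$,
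\[
D^\star=1+\frac{\kappa-1}{e^{\varepsilon}+(\kappa-1)(N-1)}.
\]
\item If $\varepsilon=0$ and $M+1$ divides $K$, then for all $T<N$,
\[
D^\star=1+\frac TN+\cdots+\left(\frac TN\right)^{\kappa-1}.
\]
\end{enumerate}
\end{theorem}
\smallskip

For non-colluding servers, the two bounds are close in all other cases.

\begin{theorem}\label{thm:gap}
Let $T=1$. For all $N$, $K$, $M$, and $\varepsilon$,
\[
\frac{D_{\sf ach}}{D^\star}<1.023.
\]
Moreover, $D_{\sf ach}-D^\star<4^{3-g}/(15g)$ whenever $g\ge3$.
\end{theorem}

\begin{remark}
For $T=1$, $\varepsilon=0$, and $M+1$ dividing $K$, Theorem~\ref{thm:exact} gives \eqref{eq:kadhe}. So the formula claimed in \cite{LiGastpar} is correct for such $K$, although it fails in general. For $(N,K,M)=(2,3,1)$ it predicts $3/2$, whereas Theorem~\ref{thm:exact}(b) gives $4/3$. As an example not covered by Theorem~\ref{thm:exact}, for $(N,K,M)=(2,7,1)$ our bounds read $1.8232\le D^\star\le1.8242$.
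\end{remark}

\begin{remark}
For $M=0$ and $T=1$, Theorem~\ref{thm:exact}(a) applies to every $K$. The converse of \cite{Samy} for this case is $D^\star\ge\sum_{i=0}^{K-1}(Ne^{\varepsilon})^{-i}$. As $K\to\infty$ it tends to $1+1/(Ne^{\varepsilon}-1)$, while $D^\star$ tends to $1+1/(N-1)$ for every fixed $\varepsilon$. To keep the cost at a fixed value below this limit, one needs $z=O(1/K)$, that is, $\varepsilon\ge\ln K-O(1)$. Hence the logarithmic leakage attained in \cite{Zhao} is necessary.
\end{remark}

\section{Converse Bound}\label{sec:converse}

It is natural to try the induction of \cite{SunJafar}: condition on the requested file and the side information, use privacy at one server to switch to a new request, and repeat. The difficulty is that the conditioning set is then correlated with the query of that particular server, so the servers can no longer be treated alike. We avoid this by conditioning on a random set of files that ignores the queries. The side information enters through the event that this set happens to contain it.

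\subsection{Answers as caches}

Fix a scheme. For a fixed query tuple $q$, let $A_\Tc(q)=(A_n(q_n):n\in\Tc)$ and $A(q)=A_{[N]}(q)$. For $\Bc\subseteq[K]$ and $l\in[K]\setminus\Bc$, define
\begin{align*}
h(q,\Bc)&=\frac{N}{TF}\binom NT^{-1}\sum_{|\Tc|=T}H(A_\Tc(q)\mid W_\Bc),\\
\Delta_l(q,\Bc)&=h(q,\Bc)-h(q,\Bc\cup l).
\end{align*}
With $V=A_\Tc(q)$, we have $H(V|W_\Bc)=H(V)-|\Bc|F+H(W_\Bc|V)$. The last term is the cost of serving the multiple request $\Bc$ from a single cache $V$, which is the quantity averaged in \cite{WLG}.

Han's inequality \cite{Han} states that the average of $H(A_\Tc(q)|W_\Bc)/T$ over all $T$-subsets is at least $H(A(q)|W_\Bc)/N$. Together with monotonicity of entropy, it gives
\begin{equation}\label{eq:han}
\frac{h(q,\Bc)}{1+\rho}\le\frac1F H(A(q)\mid W_\Bc)\le h(q,\Bc).
\end{equation}

Next, $\Delta_l(q,\Bc)$ is a positive combination of the terms $I(A_\Tc(q);W_l|W_\Bc)$. Each term is nonnegative and depends on $q$ only through $q_\Tc$. Therefore \eqref{eq:privacy} implies, for every fixed $\Bc$ and all $k$ and $l\notin\Bc$,
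\begin{equation}\label{eq:switch}
\E[\Delta_l(Q,\Bc)\mid\Theta=k]\ge e^{-\varepsilon}\,\E[\Delta_l(Q,\Bc)\mid\Theta=l].
\end{equation}
This is our only use of privacy.

Let $\eta\in[0,1]$ be the random variable that equals $H(W_k|A(q),W_s)/F$ when $(\Theta,\Sc,Q)=(k,s,q)$. Since $(\Theta,\Sc,Q)$ is independent of $W$, Fano's inequality gives
\[
\E[\eta]\le\delta:={\sf P}_{\sf e}+H_{\sf b}({\sf P}_{\sf e}).
\]
Define the random set function
\begin{equation}\label{eq:Gamma}
\Gamma(\Bc)=(1+\rho)(1-\eta)-\rho\,h(Q,\Bc).
\end{equation}
It is determined by $(\Theta,\Sc,Q)$, and it is nondecreasing because
\begin{equation}\label{eq:increment}
\Gamma(\Bc\cup l)-\Gamma(\Bc)=\rho\,\Delta_l(Q,\Bc)\ge0.
\end{equation}

\begin{lemma}\label{lem:decode}
The function $\Gamma$ has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\E[\Gamma(\emptyset)]\ge(1+\rho)(1-\delta)-\rho D$.
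\item If $\Sc\subseteq\Bc\subseteq[K]\setminus\Theta$, then $\Delta_\Theta(Q,\Bc)\ge\Gamma(\Bc)$.
\item $\Gamma([K]\setminus\Theta)\le1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We have $H(A_\Tc(q))\le\sum_{n\in\Tc}\ell_n(q_n)$, and each server lies in a fraction $T/N$ of the sets $\Tc$. So $\E[h(Q,\emptyset)]\le D$, which gives (i).

Fix $(\Theta,\Sc,Q)=(k,s,q)$, and let $s\subseteq\Bc$ and $k\notin\Bc$. Then $H(W_k|W_\Bc)=F$ and $H(W_k|A(q),W_\Bc)\le\eta F$. Using both sides of \eqref{eq:han},
\begin{align}
F\,h(q,\Bc)&\ge H(A(q)|W_\Bc)\notag\\
&=I(A(q);W_k|W_\Bc)+H(A(q)|W_{\Bc\cup k})\notag\\
&\ge F(1-\eta)+\frac{F\,h(q,\Bc\cup k)}{1+\rho}.\label{eq:decode}
\end{align}
Multiplying by $(1+\rho)/F$ and rearranging gives (ii). For $\Bc=[K]\setminus k$, \eqref{eq:decode} gives $h(q,\Bc)\ge1-\eta$. Hence $\Gamma(\Bc)\le1-\eta\le1$, which is (iii).
\end{IEEEproof}

\subsection{Random multiple requests}

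We need two elementary identities. The first is Russo's formula.

\begin{lemma}\label{lem:russo}
Let $\Yc$ contain each element of a finite set $\Uc$ independently with probability $\tau$. Let $\psi$ be a real function on the subsets of $\Uc$, and let $p(\tau)=\E[\psi(\Yc)]$. Then
\begin{align}
p'(\tau)&=\sum_{k\in\Uc}\E[\psi(\Yc\cup k)-\psi(\Yc\setminus k)],\label{eq:russo1}\\
\sum_{k\in\Uc}\E[\psi(\Yc\setminus k)]&=|\Uc|\,p(\tau)-\tau p'(\tau).\label{eq:russo2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Give each element $k$ its own inclusion probability $\tau_k$. Then
\[
\E[\psi(\Yc)]=\E[\psi(\Yc\setminus k)]+\tau_k\,\E[\psi(\Yc\cup k)-\psi(\Yc\setminus k)],
\]
and neither expectation on the right depends on $\tau_k$. The chain rule for derivatives gives \eqref{eq:russo1}. Summing the display over $k$ at $\tau_k=\tau$ gives \eqref{eq:russo2}.
\end{IEEEproof}

Given $(\Theta,\Sc,Q)$, let $\Yc$ contain each element of $[K]\setminus\Theta$ independently with probability $\tau\in[0,1]$. Define the polynomials
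\[
u(\tau)=\E[\Gamma(\Yc)],\qquad v(\tau)=\E[\Gamma(\Yc\cup\Sc)].
\]
By monotonicity of $\Gamma$ and Lemma~\ref{lem:decode}(iii),
\begin{equation}\label{eq:uv}
u(\tau)\le v(\tau),\qquad u(1)=v(1)\le1.
\end{equation}
Let $\Rc=[K]\setminus(\Sc\cup\Theta)$, and let $m=|\Rc|=K-M-1$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:ode}
For all $\tau\in[0,1]$,
\begin{align}
u'(\tau)&\ge z\tau^M\,\E\Big[\sum_{k\in\Rc}\Gamma\big((\Yc\cup\Sc)\setminus k\big)\Big]\label{eq:ode1}\\
&=z\tau^M\big(m\,v(\tau)-\tau v'(\tau)\big).\label{eq:ode2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\pi(\Bc)=\tau^{|\Bc|}(1-\tau)^{K-2-|\Bc|}$. Below, $\sum_{k,l,\Bc}$ runs over all ordered pairs $k\ne l$ in $[K]$ and all $\Bc\subseteq[K]\setminus\{k,l\}$. We have
\begin{align*}
u'(\tau)&\overset{(a)}{=}\rho\,\E\Big[\sum_{l\ne\Theta}\Delta_l(Q,\Yc\setminus l)\Big]\\
&\overset{(b)}{=}\frac\rho K\sum_{k,l,\Bc}\pi(\Bc)\,\E[\Delta_l(Q,\Bc)\mid\Theta=k]\\
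&\overset{(c)}{\ge}\frac zK\sum_{k,l,\Bc}\pi(\Bc)\,\E[\Delta_l(Q,\Bc)\mid\Theta=l]\\
&\overset{(d)}{=}z\,\E\Big[\sum_{k\ne\Theta}\Delta_\Theta(Q,\Yc\setminus k)\Big]\\
&\overset{(e)}{\ge}z\,\E\Big[\mathbf 1\{\Sc\subseteq\Yc\}\sum_{k\in\Rc}\Gamma\big((\Yc\cup\Sc)\setminus k\big)\Big].
\end{align*}
Step $(a)$ is \eqref{eq:russo1}, applied for each value of $(\Theta,\Sc,Q)$, together with \eqref{eq:increment}. Steps $(b)$ and $(d)$ hold because $\Theta$ is uniform and $\Yc$ is independent of $Q$ given $\Theta$. Step $(c)$ is \eqref{eq:switch}. In step $(e)$ we discard the nonnegative terms with $k\in\Sc$ or $\Sc\not\subseteq\Yc$, and we apply Lemma~\ref{lem:decode}(ii) to the others.

Given $(\Theta,\Sc,Q)$, the event $\{\Sc\subseteq\Yc\}$ has probability $\tau^M$. It is independent of $\Yc\cap\Rc$, which determines the last sum. This proves \eqref{eq:ode1}. For \eqref{eq:ode2}, apply \eqref{eq:russo2} for each value of $(\Theta,\Sc,Q)$, with $\Uc=\Rc$ and $\psi(\cdot)=\Gamma(\cdot\cup\Sc)$, and take expectations.
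\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Write $y=z\tau^{M+1}$ and consider
\[
\Phi(\tau)=\frac{u(\tau)+y\,v(\tau)}{(1+y)^{\kappa}}.
\]
By \eqref{eq:ode2} and $m+M+1=K$, the derivative of the numerator satisfies
\[
u'+z(M+1)\tau^Mv+z\tau^{M+1}v'\ge zK\tau^Mv.
\]
Since $\kappa\,dy/d\tau=zK\tau^M$, it follows that
\begin{align*}
\Phi'(\tau)&\ge\frac{zK\tau^M}{(1+y)^{\kappa}}\left(v-\frac{u+yv}{1+y}\right)\\
&=\frac{zK\tau^M(v-u)}{(1+y)^{\kappa+1}}\ \ge\ 0,
\end{align*}
where the last step uses \eqref{eq:uv}. Therefore
\begin{equation}\label{eq:first}
u(0)=\Phi(0)\le\Phi(1)=(1+z)^{1-\kappa}u(1)\le(1+z)^{1-\kappa}.
\end{equation}

For the second term in $\Lambda$, bound each summand of \eqref{eq:ode1} from below by $\Gamma(\emptyset)$. This gives $u'(\tau)\ge zm\tau^Mu(0)$. Integrating over $[0,1]$ and using $m/(M+1)=\kappa-1$,
\begin{equation}\label{eq:second}
\big(1+(\kappa-1)z\big)\,u(0)\le u(1)\le1.
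\end{equation}

By \eqref{eq:first} and \eqref{eq:second}, $u(0)\le1/\Lambda$. As $u(0)=\E[\Gamma(\emptyset)]$, Lemma~\ref{lem:decode}(i) yields
\[
\rho D\ge(1+\rho)(1-\delta)-1/\Lambda.
\]
Letting ${\sf P}_{\sf e}\to0$, so that $\delta\to0$, completes the proof. \hfill$\blacksquare$

\begin{remark}
The proof never uses that $\Sc$ is uniform. Theorem~\ref{thm:converse} thus holds for any distribution of the $M$-set $\Sc\subseteq[K]\setminus\Theta$ given $\Theta$. It also holds if the user knows only a function of $W_\Sc$.
\end{remark}

\section{The Gap Analysis: Proof of Theorems \ref{thm:exact} and \ref{thm:gap}}

First let $T=1$, so that $\rho=N-1$. Theorems~\ref{thm:converse} and \ref{thm:scheme} then differ only in that one has $\Lambda$ where the other has $\Sigma$. If $\kappa$ is an integer, then $\Sigma=(1+z)^{\kappa-1}$ by the binomial theorem. If $\kappa\le2$, then $\Sigma=1+(\kappa-1)z$. In both cases the bounds coincide, which proves parts (a) and (b) of Theorem~\ref{thm:exact}.

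For part (c), the lower bound is Theorem~\ref{thm:converse} with $1+z=N/T$. For the upper bound we use the partition device of \cite{Kadhe} and the following result of \cite{SunJafarT}: with $\kappa$ files, no side information, and perfect privacy against any $T$ servers, the cost $\sum_{i=0}^{\kappa-1}(T/N)^i$ is achievable.

The user partitions $[K]$ into $\kappa$ blocks of size $M+1$. One block is $\Sc\cup\Theta$, and the others are formed uniformly at random. Since $\Sc$ is uniform, the unordered partition is uniform and independent of $\Theta$, and the user sends it to all servers. The modulo-two sums of the files in the blocks form $\kappa$ independent uniform files. The user retrieves the sum over $\Sc\cup\Theta$ with the scheme of \cite{SunJafarT} and subtracts the side information. Given the partition, the queries to any $T$ servers are independent of $\Theta$. This proves part (c).

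It remains to prove Theorem~\ref{thm:gap} when $\kappa>2$ is not an integer. Put
\[
a=\kappa-1,\qquad r=g-1\ge2,\qquad t=a-r+1\in(0,1).
\]
The sum $\Sigma$ is the Taylor polynomial of $(1+z)^a$ of degree $r$. So for some $\xi\in(0,z)$,
\[
(1+z)^a=\Sigma+\binom a{r+1}z^{r+1}(1+\xi)^{a-r-1}.
\]
The binomial coefficient is negative, and since $r\ge2$,
\begin{align*}
\left|\binom a{r+1}\right|&=\frac{1-t}{r+1}\prod_{i=1}^r\frac{i-1+t}{i}\\
&\le\frac{(1-t)\,t\,(1+t)}{2g}\le\frac t{2g}.
\end{align*}
Hence $0\le\Sigma-(1+z)^a\le tz^{r+1}/(2g)$. Using Theorem~\ref{thm:converse} and $z\le N-1$,
\begin{align*}
D_{\sf ach}-D^\star&\le\frac{\Sigma-(1+z)^a}{(N-1)(1+z)^{2a}}\le\frac t{2g}\cdot\frac{z^r}{(1+z)^{2a}}\\
&=\frac t{2g}\left(\frac z{(1+z)^2}\right)^{r-2+2t}\left(\frac z{1+z}\right)^{2-2t}\\
&\overset{(a)}{\le}\frac{4^{2-r}\,t\,16^{-t}}{2g}\overset{(b)}{\le}\frac{4^{3-g}}{2e\,g\ln16}<\frac{4^{3-g}}{15g}.
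\end{align*}
Here $(a)$ uses $z/(1+z)^2\le1/4$, and $(b)$ uses $t\,16^{-t}\le1/(e\ln16)$. The last expression is at most $1/45$, and $D^\star\ge1$. Thus $D_{\sf ach}/D^\star<1+1/45<1.023$. \hfill$\blacksquare$

\section*{Appendix: Proof of Theorem \ref{thm:scheme}}

Let $N-1$ divide $F$. Split each file into $N-1$ equal packets $W_k[1],\ldots,W_k[N-1]$, and let $W_k[0]$ be the all-zero packet. As in \cite{TSC}, a query is a vector $c\in\{0,\ldots,N-1\}^K$, and its answer is $\bigoplus_kW_k[c_k]$. Nothing is sent if $c=0$.

\emph{(Queries.)} For $0\le i\le g-1$, put
\[
w_i=i(M+1),\qquad p_i=\frac1\Sigma\binom{\kappa-1}{i}z^i.
\]
Since $i<\kappa$, we have $w_i\le K-1$ and $p_i>0$. The user draws a level $i$ with probability $p_i$ and chooses a set $\Uc\subseteq[K]\setminus\Theta$ of size $w_i$ as follows.
\begin{itemize}[leftmargin=*]
\item If $w_i\le m$, then $\Uc$ is a uniform $w_i$-subset of $\Rc$.
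\item If $w_i>m$, which can happen only for $i=g-1$, then $\Uc$ is the union of $\Rc$ and a uniform $(w_i-m)$-subset of $\Sc$.
\end{itemize}
Let $\Uc'=\Uc\cup\Sc\cup\Theta$. Its size is $w_{i+1}$ if $i<g-1$, and $K$ if $i=g-1$.

The user draws independent uniform labels $c_k\in[N-1]$ for $k\ne\Theta$. Query $0$ has entry $c_k$ for $k\in\Uc$ and is zero elsewhere. For $j\in[N-1]$, query $j$ has entry $c_k$ for $k\in\Uc'\setminus\Theta$, has entry $j$ at $\Theta$, and is zero elsewhere. These $N$ queries are assigned to the servers by a uniformly random permutation.

\emph{(Decoding and cost.)} The answers to queries $j$ and $0$ add up to $W_\Theta[j]$ plus packets of files in $\Sc$. So the user recovers $W_\Theta$ without error. Each answer has $F/(N-1)$ bits, except that query $0$ is not answered at level $0$. The cost is therefore $(N-p_0)/(N-1)=D_{\sf ach}$.

\emph{(Privacy.)} Fix a server and condition on $\Theta=k$. Given the support of its query, the nonzero entries are independent and uniform on $[N-1]$. It is thus enough to check \eqref{eq:privacy} for the support.

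Because $\Sc$ is uniform, the law of the support is invariant under permutations of $[K]$ that fix $k$. The supports $\emptyset$ and $[K]$ have probabilities $p_0/N$ and $(N-1)p_{g-1}/N$, whatever $k$ is. Every other possible support has size $w_i$ for some $1\le i\le g-1$. A given set of this size has probability
\[
\frac{(N-1)\,p_{i-1}}{N\binom{K-1}{w_i-1}}\qquad\text{or}\qquad\frac{p_i}{N\binom{K-1}{w_i}},
\]
according as it does or does not contain $k$. The ratio of these two values is
\begin{align*}
(N-1)\,\frac{p_{i-1}}{p_i}\cdot\frac{K-w_i}{w_i}
&=(N-1)\,\frac{i}{(\kappa-i)z}\cdot\frac{\kappa-i}{i}\\
&=e^{\varepsilon}.
\end{align*}
Hence \eqref{eq:privacy} holds. \hfill$\blacksquare$

\end{document}
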